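\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{intuition}{Intuition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of multiplicity one for analytic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farmer, Pitale, Ryan and Schmidt
that two $L$-functions are equal if their coefficients are close on
average. We do not show first that their quotient has finitely many zeros
and poles. Instead we use the fact that the argument of the completed
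quotient on the critical line is a step function with jumps in $\pi\Z$.
The proof needs no information about the distribution of primes, and it
shows that the growth conditions in the theorem can be dropped. As an
application we obtain strong multiplicity one for the Selberg class.
\end{abstract}

\maketitle

\section{Introduction}

By an analytic $L$-function one means a Dirichlet series with an Euler
product, a meromorphic continuation having finitely many poles, and a
functional equation. No automorphic or geometric origin is presupposed.
A multiplicity one theorem says that two such functions cannot be close
without coinciding. Here is a typical case of what we prove.

\begin{theorem}\label{thm:model}
Let $L_1(s)=\sum a_nn^{-s}$ and $L_2(s)=\sum b_nn^{-s}$ be analytic
$L$-functions satisfying the Ramanujan bound. If
$a_p-b_p\ll_\epsilon p^{-1/2+\epsilon}$ for every $\epsilon>0$, then
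$L_1=L_2$.
\end{theorem}

This follows from the case $M=1$ of Theorem~\ref{thm:main}, which allows a
partial Ramanujan bound and measures closeness in mean square.
Theorem~\ref{thm:main} contains all three cases of the strong multiplicity
one theorem of Farmer, Pitale, Ryan and Schmidt \cite[Theorem~2.3]{FPRS},
and our purpose is to give a simpler proof of their result. The proof
rests on the inequality
\begin{equation}\label{eq:key}
|x|\le |x-z|+x^2\qquad(x\in\R,\ z\in\pi\Z).
\end{equation}
This is clear if $z=0$ or $|x|\ge1$, and otherwise $|x-z|>\pi-1>|x|$.

The same proof applies to Selberg's class \cite{Sel}.

\begin{theorem}\label{thm:selbergintro}
Two elements of the Selberg class with $a_p=b_p$ for all but finitely many
primes $p$ are equal.
\end{theorem}

This is stated as an open problem in \cite{Sou} and \cite{Far}, and we know
of no earlier proof. See Theorem~\ref{thm:selberg} for a stronger form.

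\subsection{Comparison with other proofs of analytic multiplicity one}

The proofs discussed here all begin, as does that of Murty and Murty
\cite{MM}, with the quotient $\lambda$ of the two completed $L$-functions.
If the Dirichlet series for $\log(L_1/L_2)$ converges absolutely somewhat
to the left of the critical line, then $\lambda$ has no zeros or poles and
the rest is easy. Booker \cite{Boo} showed that absolute convergence on the
line is enough. The difficult case is that in which the series is only
known to converge to the right of the line.

The proof in \cite{FPRS}, which follows Kaczorowski and Perelli \cite{KP},
treats that case in three stages. Each local factor of $L_1/L_2$ is split
into seven pieces. Next, $\lambda$ is shown to have finitely many zeros and
poles on the critical line, using $\zeta(1+it)\neq0$. Finally Hadamard's
product is compared with Stirling's formula along a logarithmic curve, or
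almost periodicity is invoked. None of these stages occurs in our proof of
Theorem~\ref{thm:main}. It uses Hadamard's product, the classical bound
$O(T\log T)$ for the number of zeros, and Cauchy's inequality.

The closest earlier argument is that of Soundararajan \cite{Sou}, refined
by M.~Farmer \cite{Far}. From it we take the plan of smoothing with a
band-limited kernel and then isolating one coefficient by averaging over
$t$. Those authors smooth the measure carried by the zeros. They must then
excise neighborhoods of the zeros, use a special kernel (Ingham's, or a
Bessel function), and prove separately that the degrees agree, and they
still need a growth condition on $a_{p^2}-b_{p^2}$. What is new here is to
smooth a second difference of the counting function and to apply
\eqref{eq:key}. This removes all four requirements.

Two other ideas are borrowed. Approximating the argument of an $L$-function
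in mean by a Dirichlet polynomial goes back to Selberg \cite{Sel46}. Our
use of \eqref{eq:key} is modeled on the fact that an integer-valued Sobolev
function is constant; see \cite{Bre}.

There is also a version of the theorem with hypotheses on lifts
\cite[Theorem~2.4]{FPRS}, which we prove as Theorem~\ref{thm:lifts}. For
that version we keep the counting argument of \cite{KP}. The simplification
there is that one M\"obius inversion replaces the coefficient identities
and factorizations of \cite[Lemmas 2.6--2.8]{FPRS}, and a second derivative
replaces Stirling's formula. We do not go through the further variants
listed in \cite[Theorem~2.5]{FPRS}.

\subsection*{Notation}

We write $s=\sigma+it$, and $p,q$ denote primes. We put
\[
\widehat f(u)=\int_{\R}f(x)e^{-iux}\,dx,\qquad
\langle f\rangle=\frac1T\int_0^Tf(t)\,dt .
\]
Implied constants may depend on the two $L$-functions and on the data in
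the hypotheses. They never depend on the parameters $h,\delta,t,T,Y$
introduced below.

\section{Multiplicity one for $L$-functions}

\subsection{$L$-function background}

An \emph{analytic $L$-function} is a function with the following three
properties.

\smallskip\noindent\textbf{Axiom 1 (Continuation).}
$L(s)=\sum a_nn^{-s}$, with $a_1=1$, converges absolutely for $\sigma\ge2$
and continues to a meromorphic function of finite order with finitely many
poles.

\smallskip\noindent\textbf{Axiom 2 (Functional equation).}
There is a finite product
\[
\gamma(s)=Q^s\prod_j\Gamma(\kappa_js+\nu_j),\qquad
Q>0,\quad\kappa_j>0,\quad\tfrac12\kappa_j+\Re\nu_j>0,
\]
such that $\Lambda=\gamma L$ satisfies
$\Lambda(s)=\varepsilon\overline{\Lambda(1-\bar s)}$ for a constant
$\varepsilon$.

\smallskip\noindent\textbf{Axiom 3 (Euler product).}
For some $d$ and some $\theta<\frac12$,
\[
L(s)=\prod_p\prod_{i=1}^d(1-\alpha_{i,p}p^{-s})^{-1},\qquad
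|\alpha_{i,p}|\le p^\theta .
\]

\smallskip
The Ramanujan bound is the case $\theta=0$. We allow $\alpha_{i,p}=0$, so
two $L$-functions can be given the same $d$. Axiom~2 includes the factors
$\Gamma_\R(s+\mu)$ and $\Gamma_\C(s+\nu)$ with $\Re\mu,\Re\nu>-\frac12$
that appear in \cite{FPRS}. Finiteness of the number of poles is part of
the definition there too; Remark~\ref{rem:poles} treats functions with
infinitely many poles.

The function $\gamma$ has no zeros or poles in $\sigma\ge\frac12$. From
$(\log\Gamma)''(z)=\sum_{n\ge0}(z+n)^{-2}$, and $|z+n|^2\ge|z|^2+n^2$ for
$\Re z\ge0$, we have
\begin{equation}\label{eq:gamma}
(\log\gamma)''(s)\ll\frac1{1+|t|}\qquad(\sigma\ge\tfrac12).
\end{equation}
We use Hadamard's factorization theorem in the following form. If
$f\not\equiv0$ is meromorphic of order at most $1$, then
\begin{equation}\label{eq:hadamard}
(\log f)''(s)=-\sum_\rho\frac{\operatorname{ord}_\rho f}{(s-\rho)^2},
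\end{equation}
where the sum is over the zeros and poles, and converges absolutely and
locally uniformly away from them.

Lifts are needed only for Theorem~\ref{thm:lifts}. Let $H_n$ be the
complete homogeneous symmetric polynomial of degree $n$ in $d$ variables.
The \emph{lift} $L(s,\sym^{n_1}\times\dots\times\sym^{n_r})$, of
\emph{tensor degree} $m=n_1+\dots+n_r$, is the Euler product whose
parameters at $p$ are the monomials of $H_{n_1}\cdots H_{n_r}$, counted
with multiplicity and evaluated at the $\alpha_{i,p}$. Its local factors
have no zeros or poles in $\sigma>m\theta$, so it will not matter whether
finitely many of them are omitted.

\subsection{Intuition for the proof}

Two observations motivate the argument.

\begin{intuition}
A function with values in $\pi\Z$ cannot have a Fourier coefficient larger
than its mean square.
\end{intuition}

The second difference of $\arg\lambda(\frac12+it)$ with step $h$ is such a
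function. Formally, the Euler product expands it in a trigonometric series
with coefficients of size $h^2$ and mean square $O(h^4)$. For small $h$
this is absurd unless every coefficient vanishes.

\begin{intuition}
Smoothing a step function changes it very little in mean.
\end{intuition}

Smoothing at scale $1/Y$ costs $O(1/Y)$ for each unit jump, and there are
$O(T\log T)$ of these up to height $T$. So once $Y/\log T$ is large, the
formal series can be replaced by a finite sum over $n\le e^Y$.

\subsection{The strong multiplicity one theorems}

For $L_1(s)=\sum a_nn^{-s}$ and $L_2(s)=\sum b_nn^{-s}$, put
\[
D_k(\sigma)=\sum_p\frac{p^{2-k}\,|a_{p^k}-b_{p^k}|^2\log p}{p^\sigma}.
\]

\begin{theorem}\label{thm:main}
Let $M$ be a positive integer, and let $L_1,L_2$ be analytic $L$-functions
with $\theta\le\frac12-\frac1{M+1}$. If $D_1(\sigma),\dots,D_M(\sigma)$
converge for all $\sigma>1$, then $L_1=L_2$.
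\end{theorem}

The three cases of \cite[Theorem~2.3]{FPRS} correspond to $M=1,2,3$. There
it is assumed that $\theta=0$, $\theta<\frac16$ or $\theta<\frac14$
respectively, and in addition that
\begin{equation}\label{eq:liminf}
\liminf_{\sigma\to1^+}\,(\sigma-1)D_k(\sigma)<\infty
\end{equation}
for each $k\le M$.

\begin{theorem}\label{thm:lifts}
Let $L_1,L_2$ be analytic $L$-functions satisfying \eqref{eq:liminf} for
$k=1$. For $j=1,2$, suppose there is a positive integer $M_j$ with the
following two properties.
\begin{enumerate}
\item $L_j$ satisfies Axiom~3 with $\theta\le\frac12-\frac1{M_j+1}$.
\item For $2\le m\le M_j$, each lift of $L_j$ of tensor degree $m$
continues meromorphically to a neighborhood of $\sigma\ge m/2$, with
finitely many zeros and poles in that half-plane.
\end{enumerate}
Then $L_1=L_2$.
\end{theorem}

\subsection{Some technical lemmas}

The first lemma is classical.

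\begin{lemma}\label{lem:zeros}
Under Axioms 1 and 2, $\Lambda$ has order at most $1$, and it has
$O(r\log r)$ zeros and poles in $|s|\le r$ for $r\ge2$.
\end{lemma}

\begin{proof}
$\Lambda$ has finitely many poles in $\sigma\ge\frac12$, hence in $\C$.
Multiply by a polynomial to obtain an entire function $\xi$ of finite
order. Since $|\Gamma(z)|\le\Gamma(\Re z)$ for $\Re z>0$, we have
$|\Lambda(s)|\le e^{C\sigma\log\sigma}$ for $\sigma\ge2$. The functional
equation reflects this bound to $\sigma\le-1$, and by Phragm\'en--Lindel\"of
$\xi$ grows at most polynomially in between. So
$\log|\xi(s)|\le C'|s|\log|s|$ for large $|s|$, and Jensen's formula gives
the count.
\end{proof}

Define numbers $c_n$, supported on prime powers, by
\begin{equation}\label{eq:cn}
\log\frac{L_1(s)}{L_2(s)}=\sum_{n\ge2}c_nn^{1/2-s}
\qquad(\sigma\text{ large}).
\end{equation}

\begin{lemma}\label{lem:log}
Under the hypotheses of Theorem~\ref{thm:main}, the set
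$\cN=\{p^k:k\le M+1\}$ satisfies
\begin{equation}\label{eq:small}
\sum_{p^k\in\cN}p^{1-\epsilon}|c_{p^k}|^2<\infty
\quad\text{for all }\epsilon>0,
\qquad\sum_{n\notin\cN}|c_n|\log^2n<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Axiom~3 gives $|c_{p^k}|\le2d\,p^{-k/(M+1)}$, which settles all
$k\ge M+1$. Next, $c_{p^k}$ is the coefficient of $x^k$ in
\[
\log\sum_{j\ge0}a_{p^j}p^{-j/2}x^j-\log\sum_{j\ge0}b_{p^j}p^{-j/2}x^j .
\]
It is therefore the difference of the values of one fixed polynomial at the
points $(a_{p^j}p^{-j/2})_{j\le k}$ and $(b_{p^j}p^{-j/2})_{j\le k}$. These
points are bounded independently of $p$, and a polynomial is Lipschitz on
bounded sets. Hence
\begin{equation}\label{eq:lip}
\sum_pp^{1-\epsilon}|c_{p^k}|^2
\ll\sum_{j\le k}\sum_pp^{1-j-\epsilon}|a_{p^j}-b_{p^j}|^2
\ll\sum_{j\le k}D_j(1+\epsilon)
\end{equation}
for $k\le M$, uniformly in $\epsilon$.
\end{proof}

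Fix an even Schwartz function $\phi\ge0$ with $\int\phi=1$, such that
$\phi>0$ on $[0,1]$ and $\widehat\phi$ is supported in $[-1,1]$. One can
take a multiple of $\widehat g^{\,2}$, where $g\ge0$ is an even smooth bump
supported in $[-\frac12,\frac12]$. Note that
$|\widehat\phi|\le\widehat\phi(0)=1$. The last lemma is a weak form of the
mean value theorem in \cite{MV}.

\begin{lemma}\label{lem:mean}
For $k,T\ge1$ and any finitely supported sequence $(x_p)$,
\[
\Bigl\langle\Bigl|\sum_px_pp^{-ikt}\Bigr|^2\Bigr\rangle
\ll\sum_p|x_p|^2\Bigl(1+\frac pT\Bigr).
\]
\end{lemma}

\begin{proof}
The left side is at most a constant times
\[
\int_\R\Bigl|\sum_px_pp^{-ikTu}\Bigr|^2\phi(u)\,du
=\sum_{p,q}x_p\overline{x_q}\,\widehat\phi\bigl(kT\log(p/q)\bigr).
\]
Only pairs with $|\log(p/q)|\le1/T$ contribute, and each $p$ lies in
$O(1+p/T)$ of them. Now use $2|x_px_q|\le|x_p|^2+|x_q|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

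By Lemma~\ref{lem:log} it is enough to prove the following.

\begin{proposition}\label{prop:core}
Let $L_1,L_2$ satisfy Axioms 1 and 2, and let \eqref{eq:cn} hold with $c_n$
supported on prime powers. If \eqref{eq:small} holds for some set $\cN$ of
prime powers with bounded exponents, then $L_1=L_2$.
\end{proposition}

\begin{proof}
By \eqref{eq:small} and Cauchy's inequality, \eqref{eq:cn} converges
absolutely for $\sigma>\frac12$. So $\lambda=\Lambda_1/\Lambda_2$ has no
zeros or poles there, and by the functional equation it has none in
$\sigma<\frac12$. Write its zeros and poles as $\frac12+i\tau$, with
$\tau\in\R$ and orders $m_\tau\in\Z$.

\smallskip\noindent\emph{Step 1: take second differences.}
For $0<h\le1$ put
\[
\Delta f(t)=f(t+h)-2f(t)+f(t-h).
\]
If $f$ is smooth, then $\Delta f(t)=\int_{-h}^h(h-|u|)f''(t+u)\,du$. Also
$\Delta n^{-it}=w_nn^{-it}$, where
\[
w_n=2\cos(h\log n)-2,\qquad|w_n|\le\min(4,\,h^2\log^2n).
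\]
For $\delta>0$ we compute $\Delta\,\Im\log\lambda(\frac12+\delta+it)$ in two
ways: from \eqref{eq:hadamard}, and from \eqref{eq:cn} and
\eqref{eq:gamma}. Since $\Im\log(\delta+iu)=\arctan(u/\delta)$, the result
is
\begin{equation}\label{eq:identity}
\sum_\tau m_\tau\,\Delta\arctan\frac{t-\tau}{\delta}
=\Im\sum_nc_nw_nn^{-\delta-it}+O\Bigl(\frac1{1+|t|}\Bigr).
\end{equation}
The function $\arctan(u/\delta)$ is bounded by $\pi/2$, and its second
derivative by $u^{-2}$. So the terms on the left are
$O\bigl(|m_\tau|(1+|t-\tau|)^{-2}\bigr)$. By Lemma~\ref{lem:zeros} these
majorants have sum $O(1+t^2)$.

\smallskip\noindent\emph{Step 2: smooth.}
Let $Y\ge2$ and $\phi_Y(x)=Y\phi(Yx)$. Convolve \eqref{eq:identity} with
$\phi_Y$. The sum over $n$ becomes finite, and the error term keeps its
form because $1+|t|\le(1+|t-x|)(1+|x|)$. Letting $\delta\to0$, we obtain by
dominated convergence
\begin{equation}\label{eq:smoothed}
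\frac\pi2\sum_\tau m_\tau\,\Delta(\sgn*\,\phi_Y)(t-\tau)
=P(t)+O\Bigl(\frac1{1+|t|}\Bigr),
\end{equation}
where
\[
P(t)=\Im\sum_{n\le e^Y}c_nw_n\,
\widehat\phi\Bigl(\frac{\log n}Y\Bigr)n^{-it}.
\]
We compare $P$ with the step function
\[
Z(t)=\frac\pi2\sum_\tau m_\tau\,\Delta\sgn(t-\tau).
\]
This sum is locally finite, and $\Delta\sgn\in\{0,\pm2\}$ except at three
points. Hence $Z(t)\in\pi\Z$ for almost all $t$.

The decay of $\phi$ gives $(\sgn*\,\phi_Y)(u)-\sgn u\ll(1+Y|u|)^{-2}$. So
by \eqref{eq:smoothed},
\[
|P(t)-Z(t)|\ll\frac1{1+|t|}
+\sum_\tau\sum_{j=-1}^1\frac{|m_\tau|}{(1+Y|t+jh-\tau|)^2}.
\]
Integrate over $[0,T]$, where $T\ge2$. Each $\tau$ with $|\tau|\le2T$
contributes $O(|m_\tau|/Y)$, and each other $\tau$ contributes
$O\bigl(|m_\tau|T/(Y\tau)^2\bigr)$. Lemma~\ref{lem:zeros} now gives
\begin{equation}\label{eq:close}
\langle|P-Z|\rangle\ll\frac{\log T}T+\frac{\log T}Y .
\end{equation}

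\smallskip\noindent\emph{Step 3: compare the mean with the mean square.}
Put
\[
E=1+\sum_{n\le e^Y}|c_n|+\sum_{p^k\in\cN,\ p\le e^Y}p\,|c_{p^k}|^2,
\qquad T=YE .
\]
By \eqref{eq:small} and the absolute convergence of \eqref{eq:cn}, we have
$E\ll_\epsilon e^{\epsilon Y}$ for every $\epsilon>0$. So as $Y\to\infty$
we have $E/T\to0$ and $\log T=o(Y)$. In particular \eqref{eq:close} tends
to $0$.

Apply Lemma~\ref{lem:mean} to each of the finitely many exponents occurring
in $\cN$, and bound the other terms of $P$ trivially. By \eqref{eq:small},
\begin{equation}\label{eq:square}
\langle P^2\rangle
\ll\sum_{\substack{p^k\in\cN\\ p\le e^Y}}|c_{p^k}w_{p^k}|^2
\Bigl(1+\frac pT\Bigr)
+\Bigl(\sum_{n\notin\cN}|c_nw_n|\Bigr)^2
\ll h^4+\frac ET .
\end{equation}
On the other hand, for fixed $n\ge2$, termwise integration gives
\begin{equation}\label{eq:coefficient}
\langle P(t)n^{it}\rangle
=\frac{c_nw_n}{2i}\,\widehat\phi\Bigl(\frac{\log n}Y\Bigr)
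+O_n\Bigl(\frac ET\Bigr),
\end{equation}
because every nonzero frequency in $P(t)n^{it}$ has absolute value at least
$\log(1+1/n)$. By \eqref{eq:key},
\[
\bigl|\langle P(t)n^{it}\rangle\bigr|\le\langle|P|\rangle
\le\langle|P-Z|\rangle+\langle P^2\rangle .
\]
Insert \eqref{eq:close}, \eqref{eq:square} and \eqref{eq:coefficient}, and
let $Y\to\infty$. We find that
\[
|c_nw_n|\ll h^4\qquad(0<h\le1).
\]
But $|w_n|\sim h^2\log^2n$ as $h\to0$. Therefore $c_n=0$ for every $n$, and
$L_1=L_2$.
\end{proof}

\begin{remark}\label{rem:poles}
The argument in \cite{FPRS} does not use the finiteness of the number of
poles. It does use the bounds \eqref{eq:liminf} at common values of
$\sigma$, that is, in the form
\[
\liminf_{\sigma\to1^+}\,(\sigma-1)
\bigl(D_1(\sigma)+\dots+D_M(\sigma)\bigr)<\infty .
\]
Under this condition our proof also works for meromorphic $L_1,L_2$ of
order at most $1$ with any number of poles. Indeed, $\lambda$ then has
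order at most $1$, so it has $O(r^{4/3})$ zeros and poles in $|s|\le r$.
The last term of \eqref{eq:close} becomes $T^{1/3}/Y$. Let
$Y=1/(\sigma-1)$, where $\sigma$ runs through a sequence realizing the
lower limit. Then $\sum_{p\le e^Y}p|c_{p^k}|^2\ll Y$ for $k\le M$ by
\eqref{eq:lip}, and for $k=M+1$ because $c_{p^k}\ll1/p$. Cauchy's
inequality gives $E\ll Y$. Thus $T\ll Y^2$, and \eqref{eq:close} still
tends to $0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:lifts}}

Let $(L,M)$ be either of the pairs $(L_j,M_j)$, and put
\[
L^{[m]}(s)=\prod_p\prod_i(1-\alpha_{i,p}^m\,p^{-ms})^{-1}.
\]
By Newton's identities, $x_1^m+\dots+x_d^m$ is an integer combination of
the products $H_{n_1}\cdots H_{n_r}$ of degree $m$. So $L^{[m]}(s)$ is a
quotient of products of lifts of tensor degree $m$, evaluated at $ms$. For
$2\le m\le M$ it is therefore meromorphic near $\sigma\ge\frac12$, with
finitely many zeros and poles in that half-plane. With $\mu$ the M\"obius
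function, put
\[
\ell(s)=\sum_{m\le M}\frac{\mu(m)}m\log L^{[m]}(s)
=\sum_p\sum_{k\ge1}\frac{\sum_i\alpha_{i,p}^k}{k\,p^{ks}}
\sum_{m\mid k,\ m\le M}\mu(m).
\]
The innermost sum is $1$ for $k=1$, is $0$ for $2\le k\le M$, and is always
bounded by $M$. Write $F=\ell_1-\ell_2=\sum f_nn^{1/2-s}$ and
$K=\max(M_1,M_2)+1$. Then
\[
f_p=\frac{a_p-b_p}{\sqrt p},\qquad
f_{p^k}\ll\frac1p\quad(k\ge2),\qquad
\sum_{k>K}\sum_p|f_{p^k}|\log p^k<\infty .
\]
Together with \eqref{eq:liminf} for $k=1$, this shows that
\begin{equation}\label{eq:fbound}
\sum_pp^{1-\delta}|f_{p^k}|^2\log p\ll\frac1\delta\qquad(k\le K)
\end{equation}
along a sequence $\delta\to0^+$. By Cauchy's inequality $F$ is holomorphic
in $\sigma>\frac12$. Moreover $F'$ is meromorphic near $\sigma\ge\frac12$
with at most simple poles. At all but finitely many points of that
half-plane, its residue is the order of $\lambda=\Lambda_1/\Lambda_2$.

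We count the poles of $F'$ by the method of \cite{KP}. Suppose that its
residues at distinct points $\frac12+i\tau_1,\dots,\frac12+i\tau_J$ are all
$\ge1$, or are all $\le-1$. Put $S_k(p)=\sum_lp^{-ik\tau_l}$. As
$\delta\to0^+$,
\[
\frac{J+o(1)}\delta\le\Bigl|\sum_lF'(\tfrac12+\delta+i\tau_l)\Bigr|
\le\sum_{k\le K}k\sum_p\frac{|f_{p^k}S_k(p)|\log p}{p^\delta}+O(J).
\]
Also
\[
\sum_p\frac{|S_k(p)|^2\log p}{p^{1+\delta}}
=-\sum_{l,l'}\Re\frac{\zeta'}\zeta
\bigl(1+\delta+ik(\tau_l-\tau_{l'})\bigr)+O(J^2)
\le\frac{J+o(1)}\delta ,
\]
since the only pole of $\zeta$ is the simple one at $1$, and a zero could
only contribute negatively. Cauchy's inequality and \eqref{eq:fbound} give
$J\ll\sqrt J$, so $J$ is bounded. Hence $\lambda$ has finitely many zeros
and poles in $\sigma\ge\frac12$, and by the functional equation in $\C$.

Now \eqref{eq:hadamard} and \eqref{eq:gamma} show that
\[
\Bigl(\log\frac{L_1}{L_2}\Bigr)''(2+it)
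=\sum_n\frac{c_n\log^2n}{n^{3/2+it}}
\]
tends to $0$ as $t\to\infty$. The series converges absolutely, because
$|c_n|\le2d$. Multiplying by $n^{it}$ and averaging over $t$ gives $c_n=0$
for every $n$. As in Remark~\ref{rem:poles}, the proof remains valid for
functions of order at most $1$ with any number of poles. \qed

\section{An application}

An element of the Selberg class \cite{Sel} satisfies Axioms 1 and 2. In
place of Axiom~3, it has $a_n\ll_\epsilon n^\epsilon$ and
$\log L(s)=\sum\beta_nn^{-s}$, where $\beta_n$ is supported on prime powers
and $\beta_n\ll n^\theta$ for some $\theta<\frac12$. The next result
contains Theorem~\ref{thm:selbergintro}. It is the theorem of \cite{Sou}
with the hypothesis on $a_{p^2}-b_{p^2}$ removed.

\begin{theorem}\label{thm:selberg}
Let $L_1,L_2$ belong to the Selberg class. If
\[
\#\{p\le x:a_p\ne b_p\}\ll x^{1/2-\eta}
\]
for some $\eta>0$, then $L_1=L_2$.
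\end{theorem}

\begin{proof}
We have $c_n\ll n^{\theta-1/2}$. Since $\beta_{p^k}$ is a fixed polynomial
in $a_p,\dots,a_{p^k}$, we also have
$c_{p^k}\ll_{k,\epsilon}p^{\epsilon-k/2}$. Choose $K$ with
$K(\frac12-\theta)>1$, and let $\cN=\{p^k:2\le k\le K\}$. The first series
in \eqref{eq:small} converges because $c_{p^k}\ll_\epsilon p^{\epsilon-1}$
on $\cN$ for every $\epsilon>0$. In the second series, the terms with $k>K$
have a finite sum by the choice of $K$. The terms with $k=1$ have a finite
sum by partial summation, since $c_p=0$ whenever $a_p=b_p$. So
Proposition~\ref{prop:core} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boo} A.~R. Booker, \emph{$L$-functions as distributions},
Math. Ann. \textbf{363} (2015), 423--454; arXiv:1308.3067.

\bibitem{Bre} H. Brezis, \emph{How to recognize constant functions.
Connections with Sobolev spaces}, Russian Math. Surveys \textbf{57} (2002),
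693--708.

\bibitem{FPRS} D.~W. Farmer, A. Pitale, N.~C. Ryan and R. Schmidt,
\emph{Multiplicity one for analytic $L$-functions and applications},
arXiv:1305.3972. Statement numbers refer to the version with this title.

\bibitem{Far} M. Farmer, \emph{Strong multiplicity one for the Selberg
class}, arXiv:2101.02771.

\bibitem{KP} J. Kaczorowski and A. Perelli, \emph{Strong multiplicity one
for the Selberg class}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332}
(2001), 963--968.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's
inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{MM} M.~R. Murty and V.~K. Murty, \emph{Strong multiplicity one for
Selberg's class}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319}
(1994), 315--320.

\bibitem{Sel46} A. Selberg, \emph{Contributions to the theory of the
Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

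\bibitem{Sel} A. Selberg, \emph{Old and new conjectures and results about a
class of Dirichlet series}, Collected Papers, Vol.~II, Springer, 1991,
47--63.

\bibitem{Sou} K. Soundararajan, \emph{Strong multiplicity one for the
Selberg class}, Canad. Math. Bull. \textbf{47} (2004), 468--474;
arXiv:math/0210299.

\end{thebibliography}

\end{document}
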